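\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=3pt,topsep=4pt}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\Chat}{\hat{\mathcal C}}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\Argmax}{Argmax}
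\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title[Unique maxima on arbitrary spaces]{Lineability of functions with a unique maximum\\ on arbitrary topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a topological space $X$ with at least two points carries a
$k$-dimensional space of continuous functions whose nonzero elements have
exactly one point of maximum if and only if there is a continuous map from
$X$ to the closed unit ball of $\R^k$ under which every boundary point has
exactly one preimage. This settles the finite-dimensional problem of
Gurariy and Quarta on all domains, and the analogous criterion holds for
exactly $m$ points of maximum. We deduce the largest dimension in $\C(M)$
and in $\C_0(M)$ for every manifold $M$. We also show that on no domain
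are the functions with a unique maximum $(\alpha,\beta)$-lineable with
$2\le\alpha<\aleph_0$ and $\beta>\alpha$, and that on a compact metric
space they are $\aleph_0$-lineable exactly when the space contains a
Hilbert cube.
\end{abstract}
\maketitle

\section{Introduction}

How large can a linear space of continuous functions be if each of its
nonzero elements has a single point of maximum? The question goes back to
Gurariy and Quarta \cite{GQ}, who found that the answer is one on a compact
interval and at least two on $\R$. Bernal-Gonz\'alez, Cabana-M\'endez,
Mu\~noz-Fern\'andez and Seoane-Sep\'ulveda \cite{BCMS} proved that it is
exactly two on $\R$, and that this remains so when one point of maximum is
replaced by exactly $m$ points.

General domains were first considered by Botelho, Cariello, F\'avaro,
Pellegrino and Seoane-Sep\'ulveda. They observed that dimension $k$ occurs
on $X$ if some continuous map from $X$ to the unit ball of $\R^k$ covers
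the unit sphere exactly once \cite[Theorem 2.1]{BCFPS}. They also gave an
infinite-dimensional example on a compact metric space
\cite[Example 4.1]{BCFPS}.

The closest work to ours is the recent paper of Barbosa, Pellegrino and
Raposo \cite{BPR}. For countably compact spaces whose continuous functions
separate points, it shows that a sphere is also necessary
\cite[Proposition 3.1]{BPR}. For $\sigma$-compact metrizable spaces it
gives an upper bound, the covering dimension plus one, which is attained
on $\R^n$ \cite[Proposition 5.1 and Theorem C]{BPR}. For functions
vanishing at infinity it finds the largest dimension on connected
manifolds without boundary \cite[Theorem B]{BPR}, confirming a conjecture
of Ara\'ujo and Barbosa \cite{AB}. It also produces subspaces that cannot
be enlarged, assuming either countable compactness or local compactness
together with vanishing at infinity \cite[Theorem A]{BPR}.

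Our main result is that the sufficient condition of \cite{BCFPS} is
necessary on every topological space.

We keep the notation of \cite{BPR}. Functions and vector spaces are real,
dimension means Hamel dimension, and $\cc$ is the cardinality of $\R$.
The space $\C(X)$ of continuous functions carries the compact-open
topology. The spaces $\C_b(X)$ and $\C_0(X)$ of bounded continuous
functions and of those vanishing at infinity carry the supremum norm.
With $\Argmax f$ denoting the set where $f$ attains its supremum, put
\[
 \Chat^{[m]}(X)=\{f\in\C_b(X):|\Argmax f|=m\},\qquad
 \Chat(X)=\Chat^{[1]}(X),
\]
and $\Chat_0(X)=\Chat(X)\cap\C_0(X)$. A linear subspace contained in
$\Chat(X)\cup\{0\}$ is \emph{admissible}. Boundedness is no restriction
here, because $f$ is bounded as soon as $f$ and $-f$ have maxima.

A subset $A$ of a vector space is \emph{$\alpha$-lineable} if
$A\cup\{0\}$ contains a subspace of dimension $\alpha$. If moreover each
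such subspace lies in a subspace of dimension $\beta$ contained in
$A\cup\{0\}$, then $A$ is \emph{$(\alpha,\beta)$-lineable} \cite{FPT}.
It is \emph{$(\alpha,\beta)$-spaceable} if the larger subspace can always
be taken closed. The case $\alpha=\beta$ is allowed.

Let $B^k$ be the closed Euclidean unit ball of $\R^k$ and $S^{k-1}$ its
boundary. We call a continuous map $G:X\to B^k$ \emph{$m$-spherical} if
each point of $S^{k-1}$ has exactly $m$ preimages, and \emph{spherical}
if this holds with $m=1$.

\begin{maintheorem}\label{thm:A}
Let $k,m\in\N$ and let $X$ be a topological space with more than $m$
points. The following are equivalent:
\begin{enumerate}
\item $\Chat^{[m]}(X)$ is $k$-lineable;
\item there is an $m$-spherical map $G:X\to B^k$;
\item $\Chat^{[m]}(X)\cup\{0\}$ contains a linear isometric copy of
$\ell_2^k$.
\end{enumerate}
For normal $X$, they are also equivalent to
\begin{enumerate}[start=4]
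\item some closed $G_\delta$ subset of $X$ admits a continuous, exactly
$m$-to-one map onto $S^{k-1}$.
\end{enumerate}
\end{maintheorem}

Thus a metric space with at least two points carries an admissible
subspace of dimension $k$ precisely when one of its closed subsets maps
continuously and bijectively onto $S^{k-1}$.

The proof studies the quotient of the coefficient sphere in which
directions with the same maximizers are identified. Decomposition spaces
and Moore's theorem entered the subject in \cite{BCMS}, and the proof of
\cite[Proposition 5.1]{BPR} shows that this quotient has the cohomology of
a sphere. We prove that it \emph{is} a sphere. Convexity of the classes
is not a sufficient reason, since collapsing an upper semicontinuous
family of straight segments can change the topology of $\R^3$
\cite{Armentrout}. Our argument uses that the classes are normal cones of
a single convex body.

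Theorem~\ref{thm:A} lets us compute the largest dimension on all
manifolds. An \emph{$n$-manifold} is here a nonempty Hausdorff
second-countable topological manifold of dimension $n$. It may be
disconnected and may have a boundary. The sign $\cong$ denotes
homeomorphism.

\begin{maintheorem}\label{thm:B}
Let $M$ be an $n$-manifold, with $n\ge1$.
\begin{enumerate}
\item The largest admissible dimension in $\C(M)$ is $n+1$ if some
component of $M$ is noncompact or homeomorphic to $S^n$. Otherwise it
is $n$.
\item For $n\ge2$, the largest admissible dimension in $\C_0(M)$ is $n+1$
if some component is homeomorphic to $S^n$, or if $M$ is disconnected and
some component is homeomorphic to $\R^n$. Otherwise it is $n$. For $n=1$
it is the same as in $\C(M)$.
\item If $M$ has a noncompact component, then $\Chat^{[m]}(M)$ is
$(n+1)$-lineable and not $(n+2)$-lineable, for every $m\in\N$.
\end{enumerate}
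\end{maintheorem}

Part (3) contains the theorem of \cite{BCMS} for $M=\R$, and the
dimension statement of \cite[Theorem C]{BPR}, where $M=\R^n$ and $m=1$.
Our next result frees the nonextension theorem of \cite{BPR} for
$\Chat(X)$ from all topological hypotheses when $\alpha\ge2$.

\begin{maintheorem}\label{thm:C}
Let $X$ be a topological space with at least two points, and let
$2\le\alpha<\aleph_0$ and $\beta\ge\alpha$. Then
\[
 \Chat(X)\text{ is }(\alpha,\beta)\text{-lineable}
 \quad\Longleftrightarrow\quad
 \alpha=\beta\text{ and there is a spherical map }X\to B^\alpha.
\]
The same condition characterizes $(\alpha,\beta)$-spaceability in
$\C_b(X)$ and in $\C(X)$. If $X$ is a countable union of countably compact
subspaces, these statements also hold for $\alpha=1$.
\end{maintheorem}

By \cite[Lemma 4.1]{BPR}, $\Chat(X)$ is never
$(\alpha,\beta)$-spaceable for infinite $\alpha$. Hence
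$(\alpha,\beta)$-spaceability is now determined for every space and all
cardinals $2\le\alpha\le\beta$. Neither bound on $\alpha$ in
Theorem~\ref{thm:C} can be dropped. For $\alpha=1$ this is shown by
Example~\ref{ex:hilbert}, and for $\alpha=\aleph_0$ by our last theorem.

\begin{maintheorem}\label{thm:D}
For a compact metrizable space $K$ with at least two points, the following
are equivalent:
\begin{enumerate}
\item $\Chat(K)$ is $\aleph_0$-lineable;
\item $K$ contains a homeomorphic copy of the Hilbert cube $[0,1]^\N$;
\item $\Chat(K)\cup\{0\}$ contains a linear isometric copy of $\ell_2$;
\item $\Chat(K)$ is $(\aleph_0,\cc)$-lineable.
\end{enumerate}
\end{maintheorem}

We do not characterize infinite-dimensional lineability on general
domains. Nor do we decide $(\alpha,\beta)$-lineability of $\Chat(K)$ for
$\aleph_0<\alpha<\beta\le\cc$, a range that is empty under the continuum
hypothesis.

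\section{Proof of Theorem A}\label{sec:A}

We first treat a problem about convex bodies, in which the space $X$
plays no role. Standard facts of convexity are taken from
\cite{Rockafellar,Schneider}.

\subsection{Coherent convex bodies}

A \emph{convex body} is a compact convex set $D\subset\R^k$ with nonempty
interior. For $a\ne0$, its support function and its face in direction $a$
are
\[
 H_D(a)=\max_{u\in D}\langle a,u\rangle,\qquad
 D_a=\{u\in D:\langle a,u\rangle=H_D(a)\}.
\]
Since $D$ lies in no hyperplane,
\begin{equation}\label{eq:sum}
 D_a\cap D_b\ne\varnothing\quad\Longrightarrow\quad
 a+b\ne0\ \text{ and }\ D_{a+b}=D_a\cap D_b.
\end{equation}
On $S=S^{k-1}$ write $a\sim b$ if $D_a\cap D_b\ne\varnothing$. We call
$D$ \emph{coherent} if this relation is transitive. In that case we put
\[
 R=\{(a,b)\in S\times S:a\sim b\},\qquad Q=S/\!\sim,
\]
and let $q:S\to Q$ be the quotient map.

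\begin{lemma}\label{lem:coherent}
Let $D$ be a coherent convex body.
\begin{enumerate}
\item The set $R$ is compact, the classes are connected, and $Q$ is
compact and metrizable.
\item There is a continuous map $p:\partial D\to Q$ with $p(u)=q(a)$
whenever $a\in S$ and $u\in D_a$.
\item There is a universally measurable map $v:Q\to\partial D$ such that,
for $\xi\in Q$ and $a\in S$,
\[
 v(\xi)\in D_a\quad\Longleftrightarrow\quad q(a)=\xi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $R$ is a projection of the compact set
$\{(a,b,u):u\in D_a\cap D_b\}$. The quotient of a compact metric space by
a closed equivalence relation is compact and metrizable. If $a\sim b$,
then \eqref{eq:sum}, applied to $(1-t)a$ and $tb$, shows that the short
arc from $a$ to $b$ stays in their class.

(2) Every boundary point lies in some face, so $p$ is well defined. Its
graph is a continuous image of the compact set $\{(a,u):u\in D_a\}$.
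A map between compact metric spaces with closed graph is continuous.

(3) Let $a_1,\dots,a_r$ belong to one class. We claim that
$\bigcap_iD_{a_i}$ is a face $D_b$, and hence is nonempty. If this holds
for the first $r-1$ vectors with $b\in S$, then $b\sim a_1\sim a_r$, and
\eqref{eq:sum} gives the claim for $r$. By compactness, all the faces
belonging to one class have a common point. Therefore
\[
 \Gamma=\{(\xi,u)\in Q\times\partial D:
 u\in D_a\text{ for every }a\in q^{-1}(\xi)\}
\]
projects onto $Q$. Its complement is the image under $q\times\mathrm{id}$
of the $\sigma$-compact set
$\{(a,u)\in S\times\partial D:\langle a,u\rangle<H_D(a)\}$, so $\Gamma$
is Borel. By the Jankov--von Neumann theorem, a Borel subset of a product
of Polish spaces that projects onto the first factor contains the graph
of a universally measurable map \cite[Theorems 18.1 and 21.10]{Kechris}.
Let $v$ be such a map. Then $v(q(a))\in D_a$. Conversely, if
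$v(\xi)\in D_a$ and $q(b)=\xi$, then $v(\xi)\in D_a\cap D_b$, so
$q(a)=\xi$.
\end{proof}

\subsection{Shrinking the classes}

Call a convex body $K$ \emph{round} if it is smooth and strictly convex.
This means that each face $K_a$, $a\in S$, is a single point $g_K(a)$ and
that $g_K$ is injective. Then $g_K:S\to\partial K$ is a homeomorphism, and
\begin{equation}\label{eq:monotone}
 \langle a-b,g_K(a)-g_K(b)\rangle>0\qquad(a\ne b).
\end{equation}
Round bodies are dense among convex bodies for the Hausdorff metric
$d_H(K,L)=\max_S|H_K-H_L|$ \cite[Theorem 2.7.1]{Schneider}. If
$K=\sum_i t_iK_i$ is a Minkowski convex combination of round bodies, then
its faces are the points
\begin{equation}\label{eq:linear}
 g_K(a)=\sum_i t_ig_{K_i}(a).
\end{equation}
Inequality \eqref{eq:monotone} passes to this combination, so $K$ is
round. We shall also use the following observation: for round $K_j$,
\begin{equation}\label{eq:limit}
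 K_j\to L,\quad a_j\to a,\quad g_{K_j}(a_j)\to u
 \quad\Longrightarrow\quad u\in L_a.
\end{equation}
Indeed, $u\in L$ and $\langle a,u\rangle=\lim H_{K_j}(a_j)=H_L(a)$.

The next lemma is the central step. We first make $g_K$ almost constant
on most classes with respect to a given measure. A separation argument,
as in Mazur's theorem on convex combinations, then makes the estimate
uniform.

\begin{lemma}\label{lem:approx}
Let $D$ be a coherent convex body and let $\delta>0$. There is a round
body $K$ such that $d_H(K,D)<\delta$ and
\[
 \|g_K(a)-g_K(b)\|<\delta\qquad\text{for all }(a,b)\in R.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of round bodies $K$ with $d_H(K,D)<\delta$.
It is closed under Minkowski convex combinations. For $K\in\mathcal K$
define $\varphi_K\in\C(R)$ by
\[
 \varphi_K(a,b)=\|g_K(a)-g_K(b)\|.
\]
Then $0\le\varphi_K\le\Delta$, where $\Delta=\diam D+2\delta$.

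Suppose that $\max_R\varphi_K\ge\delta$ for every $K\in\mathcal K$. By
\eqref{eq:linear}, each convex combination of the functions $\varphi_K$
dominates another such function. Their convex hull is therefore disjoint
from the open convex set $\{\varphi\in\C(R):\max_R\varphi<\delta\}$.
The Hahn--Banach theorem gives a nonzero continuous functional separating
the two sets and bounded above on the open one. It is positive, because
that set is stable under subtraction of nonnegative functions. After
normalization, the Riesz representation theorem gives a Borel probability
measure $\mu$ on $R$ with
\begin{equation}\label{eq:measure}
 \int_R\varphi_K\,d\mu\ge\delta\qquad(K\in\mathcal K).
\end{equation}

Let $v$ be as in Lemma~\ref{lem:coherent}(3). Apply Lusin's theorem to $v$
and the image of $\mu$ under $(a,b)\mapsto q(a)$. We obtain a compact set
$Q_0\subset Q$ on which $v$ is continuous and such that
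\[
 \mu(R\setminus R_0)<\delta/\Delta,\qquad\text{where }
 R_0=\{(a,b)\in R:q(a)\in Q_0\}.
\]
Choose a finite set $Y\subset\interior D$ whose convex hull is a convex
body at distance less than $\delta$ from $D$. Since $v(Q_0)$ is compact,
\[
 L=\conv\bigl(Y\cup v(Q_0)\bigr)
\]
is a convex body, with $L\subset D$ and $d_H(L,D)<\delta$.

If $q(a)\in Q_0$, then $v(q(a))$ is the only point of $Y\cup v(Q_0)$ in
$D_a$, by Lemma~\ref{lem:coherent}(3). Hence $L_a=\{v(q(a))\}$. Take
round bodies $K_j\to L$. They belong to $\mathcal K$ for large $j$, and
\eqref{eq:limit} gives $g_{K_j}(a)\to v(q(a))$ whenever $q(a)\in Q_0$.
Thus $\varphi_{K_j}\to0$ pointwise on $R_0$. By dominated convergence,
\[
 \limsup_j\int_R\varphi_{K_j}\,d\mu\le\Delta\,\mu(R\setminus R_0)<\delta,
\]
contrary to \eqref{eq:measure}.
\end{proof}

We use Bing's shrinking criterion in the following form
\cite[Section 5]{Daverman}. Let $q:S\to Q$ be a continuous surjection
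between compact metric spaces. Suppose that for every $\varepsilon>0$
there is a homeomorphism $\eta:S\to S$ such that $q\circ\eta$ is
uniformly within $\varepsilon$ of $q$ and
$\diam\eta(q^{-1}(\xi))<\varepsilon$ for all $\xi\in Q$. Then $q$ is a
uniform limit of homeomorphisms from $S$ onto $Q$.

\begin{theorem}\label{thm:sphere}
For every coherent convex body in $\R^k$, the quotient $Q$ is homeomorphic
to $S^{k-1}$.
\end{theorem}

\begin{proof}
For $k=1$ we have $Q=S$, so let $k\ge2$. Translating the body $D$ does
not change the relation, and we assume $0\in\interior D$. Let
$\rho:\R^k\setminus\{0\}\to\partial D$ be the radial projection, and let
$K_j$ be given by Lemma~\ref{lem:approx} with $\delta=1/j$. For large $j$
the origin is interior to $K_j$, and the sets $\partial K_j$ lie in a
fixed compact set on which $\rho$ is uniformly continuous. Hence
$\theta_j=\rho\circ g_{K_j}:S\to\partial D$ is a homeomorphism, and
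\begin{equation}\label{eq:small}
 \sup_{\xi\in Q}\diam\theta_j(q^{-1}(\xi))\longrightarrow0.
\end{equation}

Moreover, $p\circ\theta_j\to q$ uniformly. To see this, suppose that
$a_j\to a$ and $g_{K_j}(a_j)\to u$ along a subsequence. By
\eqref{eq:limit}, $u\in D_a\subset\partial D$. Therefore
$\theta_j(a_j)\to u$ and $p(\theta_j(a_j))\to p(u)=q(a)=\lim q(a_j)$.
Uniform convergence follows by compactness.

Given $\varepsilon>0$, fix $i$ such that $p\circ\theta_j$ is within
$\varepsilon/2$ of $q$ for all $j\ge i$. By \eqref{eq:small} and uniform
continuity of $\theta_i^{-1}$, there is $j\ge i$ for which
$\eta=\theta_i^{-1}\circ\theta_j$ maps each class to a set of diameter
less than $\varepsilon$. Both $q\circ\eta$ and $q$ are within
$\varepsilon/2$ of $p\circ\theta_i\circ\eta=p\circ\theta_j$. Bing's
criterion applies.
\end{proof}

\subsection{From subspaces to spherical maps}

For $m=1$, the computation in the next lemma is essentially the one by
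which \cite[Proposition 5.1]{BPR} shows that the relation is closed.

\begin{lemma}\label{lem:body}
Let $X$ have more than $m$ points, and let $f_1,\dots,f_k$ be a basis of a
subspace contained in $\Chat^{[m]}(X)\cup\{0\}$. Put
\[
 F=(f_1,\dots,f_k),\qquad D=\conv\overline{F(X)},\qquad
 A(a)=\Argmax\langle a,F\rangle\quad(a\ne0).
\]
Then $D$ is a coherent convex body, $A(a)=F^{-1}(D_a)$, and $a\sim b$ if
and only if $A(a)=A(b)$.
\end{lemma}

\begin{proof}
The set $D$ is compact because $F$ is bounded. If it lay in a hyperplane,
some $\langle a,F\rangle$ with $a\ne0$ would be constant and would have
more than $m$ maximizers. Thus $D$ is a convex body. Since
$H_D(a)=\sup_X\langle a,F\rangle$, we have $A(a)=F^{-1}(D_a)$.

If $D_a\cap D_b\ne\varnothing$, then \eqref{eq:sum} gives
$A(a+b)=A(a)\cap A(b)$. Each of $A(a+b)$, $A(a)$ and $A(b)$ has $m$
elements, so $A(a)=A(b)$. Conversely, if $x\in A(a)=A(b)$, then
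$F(x)\in D_a\cap D_b$. In particular, $\sim$ is transitive.
\end{proof}

We also need the extension device of \cite[Proposition 3.1]{BPR}.

\begin{lemma}\label{lem:extend}
Let $Z$ be a closed $G_\delta$ subset of a normal space $X$. Every
continuous $\phi:Z\to S^{k-1}$ has a continuous extension $G:X\to B^k$
with $\|G\|<1$ outside $Z$.
\end{lemma}

\begin{proof}
Take a continuous $\zeta:X\to[0,1]$ with $\zeta^{-1}(0)=Z$ and a Tietze
extension $\Phi:X\to\R^k$ of $\phi$. Put
$G=(1-\zeta)\Phi/\max\{1,\|\Phi\|\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1), and take $F$ and $D$ as in Lemma~\ref{lem:body}.
Theorem~\ref{thm:sphere} gives a homeomorphism $\psi:Q\to S^{k-1}$. Fix
$c\in\interior D$ and define a continuous map $\Theta:D\to B^k$ by
\begin{equation}\label{eq:Theta}
 \Theta\bigl(c+t(u-c)\bigr)=t\,\psi(p(u))
 \qquad(u\in\partial D,\ 0\le t\le1).
\end{equation}
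Then $\Theta^{-1}(S^{k-1})=\partial D$. For $G=\Theta\circ F$ and
$a\in S$, Lemma~\ref{lem:body} gives
\[
 G^{-1}\bigl(\psi(q(a))\bigr)=\bigcup_{b\sim a}F^{-1}(D_b)=A(a).
\]
This set has $m$ points, which proves (2).

Assume (2). As in \cite[Theorem 2.1]{BCFPS}, for $a\ne0$ the function
$\langle a,G\rangle$ has norm $\|a\|$ and takes the value $\|a\|$ exactly
on $G^{-1}(a/\|a\|)$. This gives (3), and (3) implies (1).

Finally, (2) implies (4) with the set $G^{-1}(S^{k-1})$. For normal $X$
the converse follows from Lemma~\ref{lem:extend}.
\end{proof}

On $\sigma$-compact spaces, the inequality for covering dimension in
\cite[Proposition 5.1]{BPR} can now be replaced by an embedded cube, for
every $m$.

\begin{corollary}\label{cor:cube}
Let $X$ be a $\sigma$-compact metric space with more than $m$ points. If
$\Chat^{[m]}(X)$ is $k$-lineable, then $X$ contains a homeomorphic copy of
$[0,1]^{k-1}$.
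\end{corollary}

\begin{proof}
Let $G:X\to B^k$ be $m$-spherical, and write $X$ as an increasing union
of compact sets $K_r$. Consider the $m$-tuples of points of $K_r$ that
have a common image in $S^{k-1}$ and mutual distances at least $1/r$.
They form a compact set, so the set $Z_r$ of their entries is compact.
Each tuple lists an entire fiber of $G$. Hence $G$ is injective on every
subset of $Z_r$ of diameter less than $1/r$, and $Z_r$ is a finite union
of compact sets of this kind. The sets $G(Z_r)$ cover $S^{k-1}$. Thus
$S^{k-1}$ is a countable union of compact sets that embed in $X$, and one
of them has interior points by Baire's theorem.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We derive a criterion for $\C_0(X)$ and then find a closed half-space in
every connected noncompact manifold.

\subsection{Functions vanishing at infinity}

\begin{proposition}\label{prop:C0}
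Let $X$ be locally compact Hausdorff with at least two points, and let
$k\in\N$. Then $\Chat_0(X)$ is $k$-lineable if and only if there is a
closed $G_\delta$ set $Z\subset X$ satisfying one of these conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z\cong S^{k-1}$;
\item $X$ is $\sigma$-compact and $Z\setminus\{x_0\}\cong\R^{k-1}$ for
some $x_0\in Z$.
\end{enumerate}
If $k\ge3$, \textup{(b)} holds and $x_0$ is not isolated in $Z$, then
\textup{(a)} holds.
\end{proposition}

\begin{proof}
Let $X^+=X\cup\{\infty\}$ be the one-point compactification, with
$\infty$ isolated if $X$ is compact. Given an admissible subspace of
$\C_0(X)$ of dimension $k$, form the spherical map $G=\Theta\circ F$
using \eqref{eq:Theta}. The set $Z=G^{-1}(S^{k-1})=F^{-1}(\partial D)$ is
a closed $G_\delta$. If it is compact, then $G|_Z$ is a homeomorphism and
(a) holds.

Otherwise $0\in\partial D$, because $F$ vanishes at infinity. Choose $a$
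with $0\in D_a$. The function $\langle a,F\rangle\in\C_0(X)$ has maximum
zero and hence exactly one zero, so $X$ is $\sigma$-compact. Extend $G$
continuously by $G(\infty)=e$, where $e=\Theta(0)\in S^{k-1}$, and let
$x_0$ be the point of $Z$ with $G(x_0)=e$. On the compact set
$Z\cup\{\infty\}$ the map $G$ is closed. Its restriction to the full
preimage $Z\setminus\{x_0\}$ of $S^{k-1}\setminus\{e\}$ is therefore a
closed continuous bijection. This proves (b).

Conversely, in case (a) put $Z'=Z$ and choose a homeomorphism
$\phi:Z'\to S^{k-1}$. In case (b) put $Z'=Z\cup\{\infty\}$. Identify
$S^{k-1}$ with the one-point compactification of $Z\setminus\{x_0\}$, and
let $\phi:Z'\to S^{k-1}$ be the continuous map that sends $x_0$ and
$\infty$ to the added point and fixes the others. In both cases $Z'$ is a
closed $G_\delta$ in $X^+$; in case (b) this is because $X\setminus Z$ is
$\sigma$-compact. Extend $\phi$ to $G:X^+\to B^k$ by
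Lemma~\ref{lem:extend}. Then $G|_X$ is spherical, and the coordinates of
$G|_X-G(\infty)$ span an admissible subspace of $\C_0(X)$ of dimension
$k$.

The last assertion follows the final step of \cite[Lemma 3.7]{BPR}. Let
$V$ be a compact neighborhood of $x_0$ in $Z$. Its frontier in $Z$ lies
in a closed ball $B$ of $Z\setminus\{x_0\}\cong\R^{k-1}$. The exterior of
this ball is connected and misses the frontier of $V$. It meets $V$
because $x_0$ is not isolated, so it is contained in $V$. Thus
$Z=B\cup V$ is compact, and $Z\cong S^{k-1}$.
\end{proof}

\subsection{Closed half-spaces in noncompact manifolds}

The following argument needs no smooth structure or triangulation.

\begin{lemma}\label{lem:halfspace}
Every connected noncompact $n$-manifold $M$, with $n\ge1$, has a closed
subset homeomorphic to $[0,\infty)\times\R^{n-1}$.
\end{lemma}

\begin{proof}
Let $M^\circ$ be the manifold interior of $M$. Take a locally finite cover
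of $M$ by nonempty, relatively compact, connected open sets. Its
intersection graph is infinite and connected, and every vertex has finite
degree. K\"onig's lemma gives distinct members $U_1,U_2,\dots$ with
$U_j\cap U_{j+1}\ne\varnothing$. Choose $x_1\in U_1\cap M^\circ$ and
$x_{j+1}\in U_j\cap U_{j+1}\cap M^\circ$. The set $U_j\cap M^\circ$ is a
connected manifold without boundary. Hence some homeomorphism $h_j$ of
$M$, compactly supported in this set, sends $x_{j+1}$ to $x_j$.

By local finiteness, the sequence $g_j=h_1\circ\dots\circ h_j$ is
eventually constant on a neighborhood of each point. Its limit
$g:M\to M$ is therefore continuous, open and injective. We have
$g_j(x_{j+1})=x_1$ for all $j$. Thus $g(x)=x_1$ would force
$x=x_{j+1}\in U_j$ for all large $j$, which local finiteness excludes.
So $V=g(M)$ is an open set homeomorphic to $M$, and $x_1\notin V$.

Since $M^\circ$ is connected and dense, some chart $O\cong\R^n$ in
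$M^\circ$ meets both $V$ and its complement. In this chart take a point
$c\in V$ and a point $y\notin V$ nearest to $c$. The closed ball $B$ with
diameter $[c,y]$ satisfies $B\cap V=B\setminus\{y\}$. This set is closed
in $V$ and homeomorphic to a closed half-space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A chart contains a copy of $S^{n-1}$, so $\Chat_0(M)$ is $n$-lineable by
Proposition~\ref{prop:C0}. By invariance of domain, $M$ contains no
$(n+1)$-dimensional cube. Corollary~\ref{cor:cube} therefore excludes
dimension $n+2$ for every $m$, and it remains to decide when $n+1$ occurs.
Invariance of domain also shows that a closed subset of $M$ homeomorphic
to $S^n$ or $\R^n$ is open, and hence is a component.

(3) By Lemma~\ref{lem:halfspace}, we may regard
$[-1,\infty)\times\R^{n-1}$ as a closed subset of $M$. View $S^n$ in
$\mathbb C\times\R^{n-1}$. As a variant of \cite[Lemma 5.2]{BPR}, consider
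\[
 (t,y)\longmapsto\frac{\bigl(e^{2\pi imt/(1+t)},\,y\bigr)}{\sqrt{1+\|y\|^2}}
 \qquad(t\ge0,\ y\in\R^{n-1}).
\]
This map is exactly $m$-to-one onto $S^n\setminus(\{0\}\times S^{n-2})$,
where $S^{-1}=\varnothing$. Add to its domain $m$ disjoint copies of
$S^{n-2}$ lying in $(-1,0)\times\R^{n-1}$, each mapped homeomorphically
onto $\{0\}\times S^{n-2}$. Then Theorem~\ref{thm:A}(4) holds with
$k=n+1$.

(1) Sufficiency follows from (3) and Theorem~\ref{thm:A}. Suppose that all
components are compact and that a closed set $Z$ maps continuously and
bijectively onto $S^n$. The traces of the components on $Z$ give a
countable partition of $S^n$ into compact sets. By Sierpi\'nski's theorem
\cite[Theorem 6.1.27]{Engelking}, such a partition of a continuum has only
one nonempty member. Thus $Z$ is compact and $Z\cong S^n$, so $Z$ is a
component.

(2) Let $n\ge2$. By Proposition~\ref{prop:C0}, dimension $n+1$ occurs
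exactly when $M$ has a closed subset homeomorphic either to $S^n$ or to
$\R^n$ with an isolated point added. These are the two stated cases.
For $n=1$, a noncompact component contains a closed half-line, which
satisfies Proposition~\ref{prop:C0}(b), and a circle satisfies (a). So
dimension two occurs in $\C_0(M)$ whenever it occurs in $\C(M)$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

For a spherical map $G:X\to B^k$, let $E_G$ be the admissible subspace
spanned by its coordinates. Call $G$ \emph{maximal} if $E_G$ lies in no
larger admissible subspace. The idea of deforming the evaluation map by a
scalar function comes from \cite[Theorem 2.8]{BPR}. On a general space an
extension need not produce the continuous section used there. We show
instead that if our deformation fails to be maximal, then $X$ carries a
second spherical map whose image inside the open ball is one-dimensional.
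For $k\ge2$ that map is maximal.

\subsection{The convex function of an extension}

Throughout this subsection, $G:X\to B^k$ is spherical, $g\notin E_G$, and
$E_G+\R g$ is admissible. For $a\in\R^k$, let $x_a$ be the maximizer of
$\langle a,G\rangle+g$, and put
\[
 h(a)=\max_X\bigl(\langle a,G\rangle+g\bigr),\qquad u_a=G(x_a),\qquad
 U=\{a\in\R^k:\|u_a\|<1\}.
\]
The nonempty fibers of $a\mapsto x_a$ are called \emph{cells}. The
function $h$ is finite and convex, so its subdifferential $\partial h$ is
monotone and has closed graph.

\begin{lemma}\label{lem:cells}
With this notation, the following hold.
\begin{enumerate}
\item The cells are closed and convex, and $h$ is affine on each. If $a$
and $b$ lie in different cells, then $\langle a-b,u_a-u_b\rangle>0$.
\item We have $u_a\in\partial h(a)\subset B^k$, and the extreme points of
$\partial h(a)$ lie in $\overline{G(X)}$. If $a$ and $b$ lie in different
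cells, then $\partial h(a)\cap\partial h(b)=\varnothing$.
\item The set $U$ is a nonempty open union of compact cells, and
$\partial h(a)\subset\interior B^k$ for $a\in U$. There is a continuous
map $\bar q:U\to S^k$ with open image whose nonempty fibers are these
cells.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cell of $a$ is the set where $h$ equals its affine minorant
$b\mapsto\langle b,u_a\rangle+g(x_a)$. If $x_a\ne x_b$, add the two strict
inequalities expressing uniqueness of these maximizers.

(2) Let $D\subset\R^{k+1}$ be the coherent body given by
Lemma~\ref{lem:body} for $F=(G,g)$. Since $h(a)=H_D(a,1)$, the projection
to $\R^k$ maps the face $D_{(a,1)}$ bijectively onto $\partial h(a)$. This
face contains $F(x_a)$. Its extreme points are extreme in $D$, so they lie
in $\overline{F(X)}$. If $u\in\partial h(a)\cap\partial h(b)$, then
$D_{(a,1)}$ and $D_{(b,1)}$ both contain the highest point of $D$ above
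$u$. Lemma~\ref{lem:body} then gives $x_a=x_b$.

(3) Identify $\R^k$ with the open upper hemisphere of $S^k$ by normalizing
$(a,1)$, and use the relation $\sim$ of $D$. An equatorial direction
$(y,0)$ has maximizer $G^{-1}(y)$. Hence distinct equatorial directions
are inequivalent, and $U$ consists of the upper directions whose class
misses the equator. By Lemma~\ref{lem:coherent}(1), $U$ is open, and each
of these classes is compact and, being connected, lies in the open upper
hemisphere. Thus $U$ is a union of classes and $q(U)$ is open in $Q$.
Theorem~\ref{thm:sphere} turns $q|_U$ into the required map $\bar q$.

If $y\in\partial h(a)\cap S^{k-1}$, then $D_{(a,1)}$ meets $D_{(y,0)}$,
so $a\notin U$. Finally, suppose that $U$ is empty. Each point of the
closed upper hemisphere is then equivalent to exactly one point of the
equator. The resulting map has closed graph, so it is a retraction of a
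$k$-ball onto its boundary. This contradicts Brouwer's theorem.
\end{proof}

\subsection{A deformation by the Cantor function}

\begin{lemma}\label{lem:dichotomy}
Let $k\in\N$, and suppose that there are spherical maps $X\to B^k$ but
none is maximal. Then there are continuous functions $\lambda:X\to\R$ and
$\zeta:X\to[0,\infty)$ such that $\lambda$ is injective on
$Y=\zeta^{-1}(0)$ and $J=\lambda(Y)$ is a $G_\delta$ subset of $\R$ that
is not $\sigma$-compact.
\end{lemma}

\begin{proof}
Extend the Cantor function to $w:\R\to\R$ by $w(t+1)=w(t)+1$. It is
continuous, nondecreasing and injective on no nondegenerate interval, and
$|w(t)-t|\le1$. For $0<s\le1$, the map $w_s=(1-s)w+s\,\mathrm{id}$ is a
homeomorphism of $\R$ with $|w-w_s|\le s$. Also $w_s^{-1}(t)$ is jointly
continuous in $(s,t)$.

Start with a spherical map $G^0=(g_1^0,g_2,\dots,g_k)$, and put
$s(x)=(1-\|G^0(x)\|)/2$. Define
\[
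 g_1(x)=
 \begin{cases}
 w\bigl(w_{s(x)}^{-1}(g_1^0(x))\bigr),&s(x)>0,\\
 g_1^0(x),&s(x)=0.
 \end{cases}
\]
Since $|g_1-g_1^0|\le s$, the map $G=(g_1,\dots,g_k)$ is continuous and
\begin{equation}\label{eq:s}
 s\le1-\|G\|\le3s.
\end{equation}
Hence $G$ is spherical. By hypothesis some $g$ extends $E_G$, and we use
the notation of Lemma~\ref{lem:cells}.

The cells in the nonempty open set $U$ are compact. Moving in the first
coordinate direction slightly beyond the end of one of them, we find a
compact segment $I\subset U$ in that direction which meets at least two
cells. The set $Y=\{x_a:a\in I\}$ is the set of zeros of the nonnegative
continuous function
\[
 \zeta(x)=\min_{a\in I}\bigl(h(a)-\langle a,G(x)\rangle-g(x)\bigr).
\]
The union of the sets $\partial h(a)$, $a\in I$, is a compact subset of
$\interior B^k$ containing $G(Y)$. By \eqref{eq:s}, there is
$s_0\in(0,1)$ with $s\ge s_0$ on $Y$. Put
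\[
 \lambda(x)=w_{\max\{s(x),s_0\}}^{-1}(g_1^0(x)).
\]
This function is continuous on $X$, and $g_1=w\circ\lambda$ on $Y$.

Order $I$ by the first coordinate. If $a<b$ lie in different cells,
Lemma~\ref{lem:cells}(1) gives $g_1(x_a)<g_1(x_b)$, and so
$\lambda(x_a)<\lambda(x_b)$. Therefore $\lambda$ is injective on $Y$ and
$w$ is injective on $J=\lambda(Y)$. Being the range of the nondecreasing
function $a\mapsto\lambda(x_a)$, the set $J$ differs from its closure by
a countable set. Hence it is a $G_\delta$.

The cells partition $I$ into at least two closed, possibly degenerate,
intervals. Collapsing them yields an ordered arc, so there is an
increasing bijection $\gamma:J\to[0,1]$. It is continuous because its
range is an interval. If $J$ were $\sigma$-compact, Baire's theorem would
give a compact $J_0\subset J$ such that $\gamma(J_0)$ contains a
nondegenerate interval. As $\gamma|_{J_0}$ is an embedding, $J_0$ would
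contain one too. This contradicts the injectivity of $w$ on $J$.
\end{proof}

\subsection{Spherical maps with one-dimensional interior image}

By a \emph{net} we mean the union $T$ of a family of compact, possibly
degenerate, segments in $\interior B^k$ that is locally finite in
$\interior B^k$. Such a family is countable, and $T$ is closed in
$\interior B^k$.

\begin{lemma}\label{lem:net}
Suppose that $X$ carries functions $\lambda,\zeta$ as in the conclusion of
Lemma~\ref{lem:dichotomy}. For every $k\in\N$ there are a net $T$ and a
spherical map $G:X\to B^k$ with $G(X)\subset T\cup S^{k-1}$.
\end{lemma}

\begin{proof}
Let $\kappa:\{0,1\}^\N\to S^{k-1}$ be a continuous surjection, and let $P$
consist of the lexicographically least points of its fibers. Then
$\kappa|_P$ is bijective. The complement of $P$ is a projection of the
$\sigma$-compact set $\{(c,c'):\kappa(c)=\kappa(c'),\ c'<c\}$. Thus $P$ is
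a zero-dimensional Polish space, and so it embeds as a closed subset of
$\N^\N$ \cite[Theorem 7.8]{Kechris}. By Hurewicz's theorem, every Polish
space that is not $\sigma$-compact contains a closed copy of $\N^\N$
\cite[Theorem 7.10]{Kechris}. Hence some relatively closed $J'\subset J$
is homeomorphic to $P$. Replacing $\zeta$ by
$\min\{1,\zeta+\dist(\lambda,J')\}$, we may assume that $0\le\zeta\le1$
and that there is a homeomorphism $\phi:J\to P$.

Give the edges of the $j$th generation of the rooted binary tree length
$2^{-j}$, and let $\mathcal T$ be its metric completion. This is a
dendrite, and its points at distance one from the root form the Cantor
set $\{0,1\}^\N$. Dendrites are absolute retracts for metric spaces
\cite[Chapter V]{Borsuk}. Since $J\times\{0\}$ is closed in
\[
 X'=(J\times\{0\})\cup(\R\times(0,1]),
\]
there is a continuous $\Phi:X'\to\mathcal T$ with $\Phi(t,0)=\phi(t)$ for
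$t\in J$. Let $r_s:\mathcal T\to\mathcal T$, $0\le s\le1$, be the homotopy
that moves each point toward the root and multiplies its distance from the
root by $1-s$.

Define $\Pi:\mathcal T\to B^k$ as follows. On $\{0,1\}^\N$ it equals
$\kappa$. It sends the vertex $\omega\in\{0,1\}^j$ to
$(1-2^{-j})\kappa(\omega00\ldots)$, and it is affine on each edge. By
uniform continuity of $\kappa$, the map $\Pi$ is continuous, and the
images of the edges of generation $j$ approach $S^{k-1}$ uniformly as
$j\to\infty$. The images of all edges therefore form a net $T$. Put
\[
 G(x)=\Pi\bigl(r_{\zeta(x)}(\Phi(\lambda(x),\zeta(x)))\bigr).
\]
On $Y=\zeta^{-1}(0)$ this is the bijection $\kappa\circ\phi\circ\lambda$
onto $S^{k-1}$. Outside $Y$ it takes values in $T$.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $k\ge2$, let $T$ be a net, and let $G:X\to B^k$ be spherical with
$G(X)\subset T\cup S^{k-1}$. Then $G$ is maximal.
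\end{lemma}

\begin{proof}
Call a point of $T$ \emph{regular} if it is neither an endpoint of one of
the segments nor a common point of two noncollinear ones. Only countably
many points of $T$ are not regular. Near a regular point $u$, the set $T$
coincides with a line $\Lambda_u$, and only countably many lines arise.

Suppose that some $g$ extends $E_G$, and use the notation of
Lemma~\ref{lem:cells}. For $a\in U$, the point $u_a$ and all extreme
points of $\partial h(a)$ lie in $T$. For each cell $\xi\subset U$, choose
$a_\xi$ in its relative interior and put $N_\xi=\partial h(a_\xi)$. These
compact convex sets are pairwise disjoint. Since $h$ is affine on $\xi$,
\begin{equation}\label{eq:affine}
 h(a)-h(a_\xi)=\langle a-a_\xi,u\rangle\qquad(a\in\xi,\ u\in N_\xi).
\end{equation}

\smallskip\noindent
(1) We show that $N_\xi$ is a single regular point for all but countably
many $\xi$. Discard the countably many cells for which $N_\xi$ contains a
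nonregular point of $T$. Let $\xi$ be a remaining cell such that
$N=N_\xi$ has more than one point, and let $u$ be an exposed point of $N$.
We claim that $\Lambda_u\subset\aff N$.

Otherwise, some vector is orthogonal to $\aff N$ but not to $\Lambda_u$.
Adding a multiple of it to a vector exposing $u$, we obtain $b$ such that
$\langle b,\cdot\rangle$ is constant on $\Lambda_u$ and has $u$ as its
only maximizer on $N$. Put $a(t)=a_\xi+tb$ for $t>0$. Monotonicity gives
$\langle b,u_{a(t)}\rangle\ge\langle b,u\rangle$, and every cluster point
of $u_{a(t)}$ as $t\downarrow0$ lies in $N$. Hence $u_{a(t)}\to u$. For
small $t>0$ we thus have $u_{a(t)}\in\Lambda_u$, so
$\langle b,u_{a(t)}\rangle$ is constant. By Lemma~\ref{lem:cells}(1),
these points $a(t)$ lie in one cell, which is $\xi$ because cells are
closed. Now \eqref{eq:affine} makes $\langle b,\cdot\rangle$ constant on
$N$. This contradiction proves the claim.

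By Straszewicz's theorem, $N$ is the closed convex hull of its exposed
points. So $\aff N$ is the affine hull of finitely many lines $\Lambda_u$.
There are countably many such flats. Within each, the sets $N_\xi$ that
span it have disjoint nonempty relative interiors, so they are countable
in number. This proves (1).

\smallskip\noindent
(2) If $N_\xi$ is a single regular point $u$, then $u_a\to u$ as
$a\to a_\xi$, and so $u_a\in\Lambda_u$ for $a$ near $a_\xi$. Consider the
closed balls $\Omega\subset U$ with rational center and radius for which
$\{u_a:a\in\Omega\}$ lies on a line. By (1), the compact sets
$\bar q(\Omega)$ cover all but countably many points of the nonempty open
set $\bar q(U)\subset S^k$. By Baire's theorem, one of them contains a
nonempty open set $O$. Then $U'=\bar q^{-1}(O)$ is a nonempty open union
of cells, and all $u_a$ with $a\in U'$ lie on one line.

Since $k\ge2$, there is $b\ne0$ orthogonal to this line. Take a cell in
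$U'$, and let $a$ maximize $\langle b,\cdot\rangle$ on that compact set.
For small $t>0$, the point $a+tb$ lies in $U'$ but in a different cell,
while $\langle b,u_{a+tb}-u_a\rangle=0$. This contradicts
Lemma~\ref{lem:cells}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $k=\alpha$. By Theorem~\ref{thm:A}, $k$-lineability is equivalent to
the existence of a spherical map $X\to B^k$. Finite-dimensional subspaces
are closed in both topologies, so this settles the case $\beta=\alpha$.
To exclude $\beta>\alpha$, it suffices to show that if there is a
spherical map $X\to B^k$, then there is a maximal one.

Suppose not, and take $\lambda,\zeta$ from Lemma~\ref{lem:dichotomy}. For
$k\ge2$, Lemmas~\ref{lem:net} and~\ref{lem:maximal} give a maximal
spherical map, a contradiction. If $k=1$ and $X$ is a countable union of
countably compact subspaces, then so is its closed subset $Y$. Hence
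$J=\lambda(Y)$ is $\sigma$-compact, again a contradiction.
\end{proof}

\begin{example}\label{ex:hilbert}
Let $X$ be a Hilbert space with an orthonormal basis of cardinality $\cc$,
in the norm topology. We show that $\Chat(X)$ is $(1,2)$-lineable.

Let $f$ span an admissible line, with maximizer $x_+$ and minimizer $x_-$.
Choose constants $c>0$ and $d$ so that $f_1=cf+d$ satisfies
$f_1(x_\pm)=\pm1$. Take orthonormal vectors $e_y$, indexed by
$y=(y_1,y_2)\in S^1\setminus\{(\pm1,0)\}$ and orthogonal to $x_+$ and
$x_-$. On the path $[x_-,e_y]\cup[e_y,x_+]$ choose $z_y$ with
$f_1(z_y)=y_1$. Then $z_y=(1-t_y)x_\pm+t_ye_y$ with $t_y>0$, and
$\|z_y-z_{y'}\|\ge t_y$ for $y'\ne y$. So the points $z_y$ can accumulate
only at $x_\pm$, and together with $x_\pm$ they form a closed set $Z$.

Put $g_0(z_y)=y_2$ and $g_0(x_\pm)=0$. This function is continuous on $Z$,
since $|g_0|=(1-f_1^2)^{1/2}$ there. Extend it continuously to $X$ and
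truncate so that $|g_0|\le(1-f_1^2)^{1/2}$. With
$g=g_0/(1+\dist(\cdot,Z))$, the map $(f_1,g):X\to B^2$ is spherical.
Adding constants does not change maximizers, so $\spanop\{f,g\}$ is
admissible and has dimension two.
\end{example}

\section{Proof of Theorem D}\label{sec:D}

On a compact domain, an increasing sequence of admissible subspaces gives
a sequence of balls, each lying in the boundary of the next. A Hilbert
cube is obtained from their collars.

\begin{lemma}\label{lem:balls}
Let $K$ be compact metrizable with at least two points, and suppose that
$\Chat(K)$ is $\aleph_0$-lineable. There are subsets $N_k\cong B^k$ of
$K$, $k\in\N$, such that $N_k$ lies in the boundary sphere of $N_{k+1}$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be a basis of an admissible subspace, and put
$F_k=(f_1,\dots,f_k)$ and $D^k=\conv F_k(K)$. For $v\in S^k$, let $x_v$
maximize $\langle v,F_{k+1}\rangle$. By compactness, $v\mapsto x_v$ is
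continuous, and the face of $D^{k+1}$ in direction $v$ is the single point
$F_{k+1}(x_v)$. Consider the compact set
\[
 N_k=\{x_{(a,b)}:(a,b)\in S^k\subset\R^k\times\R,\ b\ge0\}.
\]
We show that $F_k$ maps $N_k$ bijectively onto the convex body $D^k$.

Given $u\in D^k$, the highest point of $D^{k+1}$ above $u$ is a boundary
point of the convex set $D^{k+1}+(\{0\}\times(-\infty,0])$. It therefore
has an outer unit normal $(a,b)$ with $b\ge0$, and $u=F_k(x_{(a,b)})$.
Next, let $x=x_{(a,b)}$ and $x'=x_{(a',b')}$, with $b,b'\ge0$, satisfy
$F_k(x)=F_k(x')$. By symmetry we may assume $f_{k+1}(x')\ge f_{k+1}(x)$.
Then $x'$ also maximizes $\langle a,F_k\rangle+bf_{k+1}$, so $x'=x$.

Thus $F_k:N_k\to D^k$ is a homeomorphism. Finally, $N_k\subset N_{k+1}$
and $F_{k+1}(N_k)\subset\partial D^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Each of (3) and (4) implies (1). Fix a metric $d$ on $K$.

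(1)$\Rightarrow$(2). We construct embeddings $e_k:[0,1]^k\to N_k$,
starting with any homeomorphism $e_1$. Given $e_1,\dots,e_k$, put
\[
 \eta_j=\min\{d(e_j(t),e_j(t')):\|t-t'\|_\infty\ge1/j\}>0\qquad(j\le k).
\]
The image of $e_k$ lies in the boundary of the ball $N_{k+1}$. A thin
radial collar of that boundary gives an embedding $e_{k+1}$ with
\[
 d\bigl(e_{k+1}(t,s),e_k(t)\bigr)\le2^{-k-2}\min_{j\le k}\eta_j
 \qquad(t\in[0,1]^k,\ s\in[0,1]).
\]
Regarded as maps on $[0,1]^\N$, the $e_k$ converge uniformly to a
continuous map $e$, which is within $\eta_j/4$ of $e_j$ for every $j$. If
$t\ne t'$, then $\max_{i\le j}|t_i-t_i'|\ge1/j$ for some $j$, and so
$d(e(t),e(t'))\ge\eta_j/2$. Hence $e$ is an embedding.

(2)$\Rightarrow$(3). We transplant the model of \cite[Example 4.1]{BCFPS}
and \cite[Corollary 4.4]{BPR}. The unit ball $B$ of $\ell_2$ is compact
and metrizable in the weak topology, so it embeds in the Hilbert cube.
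Let $\phi$ be a homeomorphism from a subset $Z\subset K$ onto $B$. By
Dugundji's theorem \cite{Dugundji}, a continuous map from a closed subset
of a metric space into a convex subset of a locally convex space extends
continuously, with values in that convex set. Extend $\phi$ in this way to
$\Phi:K\to B$, and put $G=\Phi/(1+\dist(\cdot,Z))$. For nonzero
$a\in\ell_2$, the continuous function $\langle a,G\rangle$ has norm
$\|a\|$ and takes this value only at $\phi^{-1}(a/\|a\|)$.

(1)$\Rightarrow$(4). The set $\Chat(K)$ is a $G_\delta$ in $\C(K)$, being
the intersection of the open sets $\{f:\diam\Argmax f<1/j\}$. For an
interval this fact is due to Gurariy; see the appendix of \cite{BCFPS}.
Let $E$ be admissible of dimension $\aleph_0$. Write it as an increasing
union of finite-dimensional subspaces $E_n$, and let $V$ be its norm
closure. For $n,r\in\N$ put
\[
 A_{n,r}=\Bigl\{(g_1,\dots,g_r)\in V^r:
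 f+\sum_{i=1}^rt_ig_i\in\Chat(K)
 \text{ for all }f\in E_n,\ t\in\R^r\setminus\{0\}\Bigr\}.
\]
The complement of $A_{n,r}$ is the projection of an $F_\sigma$ set along
the $\sigma$-compact space $E_n\times(\R^r\setminus\{0\})$. Hence
$A_{n,r}$ is a $G_\delta$. It is dense, because it contains every
$r$-tuple from $E$ that is linearly independent modulo $E_n$.

By the theorem of Kuratowski and Mycielski \cite[Theorem 19.1]{Kechris},
given countably many comeager relations on a nonempty perfect Polish
space, there is a Cantor set all of whose tuples of distinct points
satisfy them. Let $P\subset V$ be such a set for the relations $A_{n,r}$.
Then $E+\spanop P$ is admissible. Since $0\notin\Chat(K)$, the set $P$ is
linearly independent, so this subspace of the separable space $V$ has
dimension $\cc$.
\end{proof}

\end{document}
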